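\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\title[Large minimal log discrepancies]
{Towards a characterisation of compound Du Val singularities\\ by minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\begin{abstract}
We study whether a singularity of dimension $d$ and minimal log discrepancy $d-1$ is compound Du Val. We prove that it is, in every dimension and with no bound on the multiplicity, if it is Gorenstein, its general three-fold section is canonical and its tangent cone is irreducible. The difficulty lies in non-reduced tangent cones. The Riemann--Roch formula on a surface section leaves two infinite series of minimally elliptic singularities without smooth curves. Exactly one canonical three-fold above these series has no crepant divisor of order one along the maximal ideal. It is the quotient of the ordinary double point by the binary icosahedral group.
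\end{abstract}

\maketitle

A large minimal log discrepancy ought to force a singularity to be mild. This is the principle behind Kawakita's paper \cite{K09}, where the Riemann--Roch theorem is applied to general linear sections. That paper recovers Reid's theorem that a Gorenstein terminal three-fold singularity is compound Du Val, and treats those four-folds whose general hyperplane section has a terminal piece. Its original aim was to bound minimal log discrepancies, and proofs of the bound by the dimension $d$ have recently been announced; see \cite{Ln} and the account in \cite{GNS}. These results do not say which singularities come close to the bound.

The expected extension of Reid's theorem is that the value $d-1$ characterises compound Du Val singularities. No such classification can hold at $d-2$, since Koll\'ar \cite{Ko} constructed Gorenstein terminal four-fold singularities of arbitrarily large embedding dimension. We consider the first class beyond the compound Du Val one, namely Gorenstein singularities whose general three-fold section is canonical. Our main result, Theorem \ref{thm:main}, determines the minimal log discrepancy in this class when the tangent cone is irreducible. It is $d-2$ unless the point is smooth or compound Du Val.

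A divisor on a linear section bounds the minimal log discrepancy efficiently only if the maximal ideal has order one along it. Such a divisor is obvious when the tangent cone is reduced, and it need not exist otherwise. We classify the failures, for surfaces in Proposition \ref{prp:surface} and for three-folds in Theorem \ref{thm:dim3}. In dimension three there is just one, of multiplicity $64$. Its deformations can be written down, and this settles the higher dimensions.

The result is partial. We have not been able to remove either of the two hypotheses, and we prove nothing about the ascending chain condition or the termination of flips.

\section{The problem on large minimal log discrepancies}
We work over $\bC$, and pass to analytic germs when convenient. For a prime divisor $E$ over a singularity $x\in X$, we write $a_E(X)$ for its log discrepancy. The \emph{minimal log discrepancy} $\mld_xX$ is the infimum of $a_E(X)$ over the divisors with centre $x$. We call $\ord_E\fm_x$ the \emph{order} of such a divisor, and we call the divisor \emph{crepant} if $a_E(X)=1$. Other terminology follows \cite{KM}. Irreducibility of a scheme refers to its support.

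Let $d=\dim X$. We denote by $X_t$ the intersection of $d-t$ general hyperplane sections through $x$. A singular point is \emph{compound Du Val} (cDV) if $X_2$ is Du Val. Such a point has $\mld_xX=d-1$ by \cite{Mk}, \cite{IR}. Shokurov \cite{S88} conjectured that $\mld_xX=d-1$ implies that $X$ is Gorenstein, and one may ask for more.

\begin{problem}\label{prb:cDV}
Is a singular point with $\mld_xX\ge d-1$ necessarily cDV?
\end{problem}

The answer is affirmative in dimension three by Reid \cite{R83}. Ishii and Reguera \cite{IR} solved the analogue for Mather--Jacobian discrepancies, and thereby Problem \ref{prb:cDV} for normal local complete intersections. For quotient and toric singularities see \cite{NS}. In dimension four, \cite[Theorem 4.1]{K09} shows that a Gorenstein terminal point has multiplicity at most two if $X_3$ has a terminal piece. We deal with the opposite situation, in which the blow-up of $x$ in $X_3$ is crepant.

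\section{Arbitrary dimension}
Divisors of order one ascend from a general section.

\begin{lemma}\label{lem:ascent}
Let $x\in X$ be Gorenstein canonical and $2\le t\le d$. If $X_t$ has a divisor $F$ of order one, then $X$ has a divisor $E$ of order one with $a_E(X)\le a_F(X_t)+d-t$.
\end{lemma}

\begin{proof}
Fix a log resolution $\bar X$ of $X$ and $\fm_x$, with exceptional divisors $E_i$. Put $m_i=\ord_{E_i}\fm_x\ge0$. The strict transform $\bar X_t$ is a log resolution of $X_t$, and the components of $E_i\cap\bar X_t$ have log discrepancy $a_{E_i}(X)-(d-t)m_i$. Hence
\[
a_F(X_t)\ge\sum_i\bigl(a_{E_i}(X)-(d-t)m_i\bigr)\ord_FE_i .
\]
The terms with $m_i=0$ are non-negative. Since $\sum_im_i\ord_FE_i=1$, only one other term occurs, and it has $m_i=\ord_FE_i=1$.
\end{proof}

In the next two sections, $x\in T$ is a Gorenstein canonical three-fold singularity which is neither smooth nor cDV. Its multiplicity is $e$ and its general hyperplane section is $S$. We use the following results of Laufer \cite{L} and Reid \cite{R80}; see \cite[Section 4.4, Lemma 5.30 and Theorem 5.35]{KM}.

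\begin{theorem}\label{thm:LR}
The singularity $S$ is minimally elliptic, and it is a complete intersection if $e\le4$. Suppose that $e\ge5$.
\begin{enumerate}
\item
On the minimal resolution $\tilde S$, the fundamental cycle $\Lambda$ satisfies $\fm_x\cO_{\tilde S}=\cO_{\tilde S}(-\Lambda)$, $K_{\tilde S/S}=-\Lambda$ and $\Lambda^2=-e$. Every cycle $0<D<\Lambda$ has $\chi(D):=-\frac12D\cdot(D+K_{\tilde S})\ge1$.
\item
The blow-up $S'$ of $x$ in $S$ has Du Val singularities, and $\tilde S$ is its minimal resolution. Its exceptional Cartier divisor $C$ satisfies $\omega_C\simeq\cO_C$ and $h^0(\cO_C)=1$.
\item
The blow-up $B$ of $x$ in $T$ is normal and crepant over $T$. In particular it is Gorenstein canonical.
\end{enumerate}
\end{theorem}

If $\Lambda$ has a coefficient one, then the corresponding curve has order one and log discrepancy zero. By Lemma \ref{lem:ascent}, $T$ then has a crepant divisor of order one. The remaining case is that in which $S$ contains no smooth curve through $x$; compare \cite{GL}.

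\section{Dimension two}
\begin{proposition}\label{prp:surface}
Suppose that $e\ge5$, that $C=m\Gamma$ for a prime divisor $\Gamma$, and that all coefficients of $\Lambda$ are at least two. Then $\Gamma$ is a rational normal curve of degree $\delta=e/m$. The surface $S'$ has $N\ge3$ singular points, and one of the following holds.
\begin{enumerate}
\item $m=2$, $\delta=3N-4$, and all the points are of type $E_7$.
\item $m=3$, $\delta=2N-3$, and all the points are of type $E_6$.
\end{enumerate}
\end{proposition}

We express the correction terms of the Riemann--Roch formula by a basket, as in \cite{R87}. We then take differences of the formula, as Kawakita does for divisorial contractions in \cite{K01}.

\begin{proof}
Since $m\ge2$, the space $H^1(\cO_\Gamma)^\vee=\operatorname{Hom}(\cO_\Gamma,\cO_C)$ vanishes. Thus $\Gamma\simeq\bP^1$. The Kawamata--Viehweg theorem gives $H^1(\cO_{S'}(-C-\Gamma))=0$, so $\fm_x$ surjects onto $H^0(\cO_\Gamma(-C))$. Hence $\Gamma$ is a rational normal curve, of degree $e/m$.

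Let $P$ be a singular point of $S'$. As $\Gamma$ is smooth, its strict transform meets just one curve over $P$, transversally, and this curve has coefficient one in the fundamental cycle of $P$. The part $\omega_P$ over $P$ of the pull-back $\Lambda/m$ of $\Gamma$ is therefore a minuscule weight of the root system of $P$. In particular $P$ is not of type $E_8$.

Let $\nu_P(j)$ be the least value of $-\lambda^2$ for $\lambda$ in the class of $j\omega_P$ modulo the root lattice. It is attained by the zero or minuscule weight $\lambda_P$ in that class, and $j\omega_P-\lambda_P$ is effective. Fix $0<j<m$. Among the cycles in which $\Gamma$ has coefficient $j$, the function $\chi$ is minimal at $D=(j/m)\Lambda-\sum_P\lambda_P$. As $0<D<\Lambda$, we have $\chi(D)\ge1$. On the other hand, $\chi$ does not increase along Laufer's computation sequence from $\Gamma$ to $\Lambda$, and that sequence contains a cycle with coefficient $j$. Hence $\chi(D)=1$, which reads
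\begin{equation}\label{eqn:RR}
\sum_P\nu_P(j)=2+\delta\,\frac{j(m-j)}m\qquad(0<j<m).
\end{equation}

Put $B_r(j)=\bar\jmath(r-\bar\jmath)/r$, where $\bar\jmath$ is the residue of $j$ modulo $r$. The minuscule weights give the following table, in which $r,c$ are coprime and $1\le c\le r/2$.
\[
\begin{array}{l|l|c}
\text{type and weight}&\nu_P(j)&\text{least coefficient of }\omega_P\\ \hline
A_{gr-1},\ \text{node }gc&gB_r(cj)&c/r\\
D_n,\ \text{vector}&2B_2(j)&1/2\\
D_n,\ \text{spinor},\ n\text{ even}&\frac n2B_2(j)&1/2\\
D_n,\ \text{spinor},\ n\ge5\text{ odd}&B_4(j)+\frac{n-3}2B_2(j)&1/2\\
E_6&2B_3(j)&2/3\\
E_7&3B_2(j)&1
\end{array}
\]
Thus the left side of (\ref{eqn:RR}) is $\sum_iB_{r_i}(c_ij)$ for a basket of pairs $(r_i,c_i)$. Each $r_i$ divides $m$, because $m\omega_P$ is integral.

If $m=2$, only $E_7$ avoids a coefficient one in $m\omega_P$. If $m=3$, only $E_6$ does. In both cases (\ref{eqn:RR}) at $j=1$ gives the stated value of $\delta$, and $e\ge5$ gives $N\ge3$.

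It remains to exclude $m\ge4$. The second difference of $B_r(cj)$ in $j$ is $2\theta_{r,c}(j)-2c^2/r$, where
\[
\theta_{r,c}(j)=\max\{c-\operatorname{dist}(cj,r\bZ),0\}.
\]
By (\ref{eqn:RR}), the periodic function $\sum_iB_{r_i}(c_ij)-\delta B_m(j)$ has second difference $4$ at $j=0$, $-2$ at $j=1$, and $0$ for $2\le j\le m-2$. As $\theta_{r,c}(1)=0$, subtraction of the value at $j=1$ yields
\begin{equation}\label{eqn:cover}
\sum_ic_i=\delta+3\ge4,\qquad\sum_i\theta_{r_i,c_i}(j)=1\quad(2\le j\le m-2).
\end{equation}

If $m=4$, the basket has one pair $(2,1)$ and at least three pairs $(4,1)$. A pair $(4,1)$ cannot come from type $A$, where it would give a coefficient one. So each comes from its own point of type $D_n$ with $n\ge5$ odd, and each such point also contributes a pair $(2,1)$. This is a contradiction.

Let $m\ge5$. The pair $(m,1)$ does not occur, again because it would give a coefficient one. If $r<m$, then $\theta_{r,c}(r)=c$. Hence $c=1$, and $\theta_{r,c}$ is the indicator function of $r\bZ$. If $r=m$, then $\theta_{r,c}$ takes the value $c-1$ at the inverse of $c$ modulo $m$. Hence $c=2$, $m$ is odd, and in our range $\theta_{r,c}$ is supported on $(m\pm1)/2$.

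For odd $m$, the equation (\ref{eqn:cover}) at $j=2$ now forces $m=5$ and the basket $\{(5,2)\}$. For even $m$, the equations at $j=2,3$ require the pairs $(2,1)$ and $(3,1)$. Both contribute at $j=6$, so $m=6$ and there is no other pair. In either case $\sum_ic_i=2$, contrary to (\ref{eqn:cover}).
\end{proof}

Set $p=3$ if $m=2$, and $p=2$ if $m=3$. The quotients $L_j=\cO_{S'}(-j\Gamma)/\cO_{S'}(-(j+1)\Gamma)$ are line bundles on $\Gamma$.

\begin{lemma}\label{lem:mult}
In the situation of Proposition \textup{\ref{prp:surface}}, the multiplication $L_1^{m-1}\to L_{m-1}$ is an isomorphism. The multiplication $\sigma\colon L_1^m\to L_m$ vanishes to order $p$ at each singular point of $S'$, and nowhere else.
\end{lemma}

\begin{proof}
We have $L_{m-1}=\mathcal Hom(\cO_\Gamma,\cO_C)=\omega_\Gamma$. When $m=3$, the equality $\chi(\cO_C)=0$ then gives $\deg L_1=-1$. This proves the first assertion. As $\deg L_m=\delta$, it also shows that $\sigma$ has $pN$ zeros.

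Let $\tau$ be a local equation of $C$. Let $u$ lift a generator of $L_1$, and let $s$ lift a coordinate on $\Gamma$. Then $S'$ has a local equation $u^m=\tau(\sigma(s)+h)$ with $h\in(u,\tau)$. If $\ord\sigma\le1$, the point is smooth or of type $A$. If $m=2$ and $\ord\sigma=2$, it is of type $A$ or $D$. So $\ord\sigma\ge p$ at each of the $N$ singular points, and these account for all the zeros.
\end{proof}

\section{Dimension three}
Let $G\subset SL_2(\bC)$ be the binary icosahedral group. It acts by left multiplication on the space $\bC^4$ of $2\times2$ matrices, freely outside the origin, and it preserves the cone $Q=(\det=0)$. The quotient $Q/G$ is an isolated Gorenstein canonical singularity. Klein's invariants $\xi,\eta,\zeta$ of $G$ have degrees $30,20,12$. The coordinate ring of $Q/G$ is the ring of sections of the sheaf of algebras
\begin{equation}\label{eqn:E8}
\cO_{\bP^1}[\xi,\eta,\zeta]/(\xi^2+\eta^3+\zeta^5),
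\end{equation}
where $\xi,\eta,\zeta$ are regarded as local generators of $\cO(30),\cO(20),\cO(12)$.

The maximal ideal of $Q/G$ generates the ideal $(\xi,\eta,\zeta)$ in (\ref{eqn:E8}), and so the tangent cone is irreducible. There is no divisor of order one over $Q/G$. Indeed, the least of the orders of $\xi^2,\eta^3,\zeta^5$ along a divisor is attained twice, and hence is at least six.

\begin{theorem}\label{thm:dim3}
Let $x\in T$ be a Gorenstein canonical three-fold singularity of multiplicity at least five, with irreducible tangent cone. Then either $T$ has a crepant divisor of order one, or $T$ is analytically isomorphic to $Q/G$.
\end{theorem}

We first record the deformations of the exception, by the method of Schlessinger \cite{Sc}.

\begin{lemma}\label{lem:def}
Every deformation of the germ $Q/G$ over a smooth germ with coordinates $w$ is isomorphic to $(\det=\varphi(w))/G$ for a function $\varphi$ with $\varphi(0)=0$.
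\end{lemma}

\begin{proof}
Take a deformation over an artinian base. The \'etale $G$-cover of the punctured special fibre extends to it. Since $Q$ has depth three, $H^1(\cO_{Q\setminus0})=0$. So the functions on the extended cover define an equivariant flat deformation of $Q$, whose quotient is the given deformation. We lift the four coordinates equivariantly. By the equivariant Morse lemma, the equation becomes $\det=\varphi$ with $\varphi$ in the base ring. Thus the family $(\det=\lambda)/G$ is formally versal. As the singularity is isolated, it is versal for analytic deformations as well.
\end{proof}

For the rest of this section we assume that $T$ is as in Theorem \ref{thm:dim3} and has no crepant divisor of order one. The curve $C$ is irreducible by Bertini's theorem, so Proposition \ref{prp:surface} applies.

The exceptional Cartier divisor of $B\to T$ is $mZ$ for a prime divisor $Z$. Put $H=-mZ$, so that $S'$ is a general member of the free system given by $\fm_x$ in $|H|$. We write $\tau$ for a local equation of $mZ$. By our assumption,
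\begin{equation}\label{eqn:none}
\text{no crepant divisor $E$ over $B$ has $\ord_E\tau=1$.}
\end{equation}
A general hyperplane section of $Z$ is the rational normal curve $\Gamma$, of degree $\delta=3$ or $\delta\ge5$. Hence $Z$ is a surface of minimal degree. By \cite{EH} it is a smooth rational scroll or the cone $\bP(1,1,\delta)$.

Let $\Delta$ be the union of the curves in $Z$ along which $B$ is singular. Then $H\cdot\Delta=N$. Set
\[
\cL_j=\cO_B(-jZ)/\cO_B(-(j+1)Z).
\]
The sheaves $\cO_B(-jZ)$ are Cohen--Macaulay by \cite[Corollary 5.25]{KM}. So $\cL_j$ is a divisorial sheaf on $Z$ which restricts to $L_j$, and $\cL_{j+m}=\cL_j(H)$. Duality on $mZ$ gives $\cL_{m-1}=\omega_Z(H)$. If $L$ denotes the class of $\cL_1$, Lemma \ref{lem:mult} gives
\begin{equation}\label{eqn:class}
(m-1)L\sim K_Z+H,\qquad H\sim mL+p\Delta .
\end{equation}
Finally, let $R$ be the analytic local ring of $T$. By the Kawamata--Viehweg theorem, its graded ring for the valuation $\ord_Z$ is
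\begin{equation}\label{eqn:gr}
\gr_ZR=\bigoplus_{j\ge0}H^0(Z,\cL_j).
\end{equation}

\begin{lemma}\label{lem:cone}
$Z$ is not a cone.
\end{lemma}

\begin{proof}
Suppose that $Z=\bP(1,1,\delta)$, with coordinates $s_0,s_1,z$. Then $H=\cO(\delta)$ and $\cL_1=\cO(-\epsilon)$, where $\epsilon=2/(m-1)$. The curve $\Delta$ is defined by a form $f$ of degree $N$.

If $f$ involves $z$, then $N\ge\delta$. This forces $m=N=\delta=3$, and $\Delta$ misses the vertex. Near the vertex take the normalised cyclic cover $t^3=\tau$ of $B$. Its divisor $(t=0)$ has the structure sheaf $\cL_0\oplus\cL_1\oplus\cL_2$, and so is $\bC^2$, with coordinates in $\cL_2$. Hence the cover is smooth, and $B$ is the quotient singularity $\frac13(1,1,1)$ with $\tau$ the cube of a coordinate. Its blow-up contradicts (\ref{eqn:none}).

Thus $f$ is a binary form in $s_0,s_1$. By (\ref{eqn:gr}) we have $\gr_ZR=W[z]$ with $\deg z=m$, where
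\[
W=M_0\oplus\dots\oplus M_{m-1},\qquad
M_j=\bigoplus_l\bC[s_0,s_1]_{l\delta-j\epsilon}\,u^j,\qquad u^m=f^p.
\]
The summand of $M_j$ indexed by $l$ has degree $lm+j$. The ring $A=M_0$ is that of the rational normal curve, with generators $x_0,\dots,x_\delta$ of degree $m$. For $j\ge1$, the maximal Cohen--Macaulay $A$-module $M_j$ has its generators in degree $m+j$ and its relations in degree $2m+j$. The domain $W$ is Gorenstein, because its pairing into $M_{m-1}\simeq\omega_A$ is perfect.

We shall lower the weight of $z$ from $m$ to $m-1$ and obtain a valuation of log discrepancy zero. The obstacles are deformations of $W$ of negative weight in the sense of Pinkham \cite{P}.

\emph{Step 1.} Let $W'$ be a graded flat $\bC[\lambda]$-algebra with $W'/\lambda W'=W$. Assume that $i=\deg\lambda\ge2m-1$, and that $i\ne6$ if $m=3$. We claim that $W'\simeq W[\lambda]$ as a deformation.

The ideal of $A$ is generated by the minors $q_{ab}=x_ax_{b+1}-x_{a+1}x_b$ with $0\le a,b<\delta$. By degree, each $q_{ab}$ is a constant multiple of $\lambda$ in $W'$. Since $\delta\ge3$, the identities $x_aq_{bc}-x_bq_{ac}+x_cq_{ab}=0$ force the constants to vanish. So $W'$ is a finite extension of $A[\lambda]$. The trace gives a splitting $W'=A[\lambda]\oplus M'$, in which $M'$ deforms $M=\bigoplus_{j\ge1}M_j$. The relations of $M$ have degree at most $3m-1$, whereas $\lambda M'$ begins in degree $i+m+1\ge3m$. Therefore $M'\simeq M[\lambda]$.

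Consider the coefficient of $\lambda^n$, with $n\ge1$, in the product $M_1\times M_j\to M_k[\lambda]$. It is $A$-bilinear, so it is the multiplication by a binary form. The degree of this form is $h\delta+(1+j-k)\epsilon$ for an integer $h$ such that
\[
ni=(1+j-k)-hm.
\]
As $1+j-k\le m<i$, we have $h\le-1$. If the form is non-zero, then $\delta\le m\epsilon$. This happens only when $m=\delta=3$, $h=-1$ and $ni=6$, which we have excluded. So the multiplication by $M_1$ is undeformed. As $M_1$ generates the algebra over the fraction field of $A[\lambda]$, the claim follows.

\emph{Step 2.} Choose parameters $y_1,y_2\in W_m$ and a homogeneous basis $\{e_\beta\}$ of $W$ over $\bC[y_1,y_2]$. Fix a lift $z\in R$. By a \emph{presentation} we mean elements of $R$, again written $y_1,y_2,e_\beta$, such that $R$ is free over $R_0=\bC\{y_1,y_2,z\}$ with basis $\{e_\beta\}$. For $\mu>0$, give $y_1,y_2,z,e_\beta$ the weights $m,m,\mu,\deg e_\beta$. Let $v_\mu(g)$ be the least weight of a term in the expansion of $g\in R$.

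Call the presentation \emph{$\mu$-good} if each product $e_\beta e_\gamma$ differs from its expression in $W$ by terms of weight greater than $\deg e_\beta+\deg e_\gamma$. The equality $\gr_ZR=W[z]$ provides an $m$-good presentation with $v_m=\ord_Z$.

Take a $\mu$-good presentation with $m-1<\mu\le m$. Let $\mu'\ge m-1$ be the least weight of $z$ at which the same inequalities hold non-strictly. Then $\mu'<\mu$, and $v_{\mu'}$ defines a multiplicative filtration. Its graded ring is flat over $\bC[z]$ and reduces to $W$ modulo $z$. It is therefore a domain, and $v_{\mu'}$ is a valuation.

Suppose that $\mu'>m-1$. Then $\mu'=i/j$ in lowest terms, with $j\ge2$ and $i\le2\max_\beta\deg e_\beta$. The inequalities $m-1<i/j<m$ imply that $i\ge2m-1$, and that $i\ne6$ if $m=3$. By homogeneity, $z$ enters the graded multiplication table only through $\lambda=z^j$. By Step 1 the graded ring is $W[z]$. Lifting $y_1,y_2,e_\beta$ through this isomorphism gives a $\mu'$-good presentation. There are only finitely many possible fractions $i/j$. So after finitely many repetitions we reach a presentation for which $v_{m-1}$ is a valuation whose graded ring deforms $W$.

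\emph{Step 3.} We compute the log discrepancy of any of these valuations $v_\mu$, extending log discrepancies linearly to multiples of divisorial valuations. Let $e_{\mathrm{top}}$ be the basis element which spans the socle of $W/(y_1,y_2)$. Taking the coefficient of $e_{\mathrm{top}}$ in a product defines a perfect pairing on the graded ring, and hence on $R$ over $R_0$. Let $\{e_\beta^\vee\}$ be the dual basis.

The different of $R/R_0$ is generated by $J=\sum_\beta e_\beta e_\beta^\vee$, and $v_\mu(J)\ge\deg e_{\mathrm{top}}$. The image of $J$ in degree $\deg e_{\mathrm{top}}$ represents the trace of the graded ring, so it is non-zero. Since $v_\mu$ is monomial on $R_0$, the ramification formula shows that its log discrepancy is
\[
2m+\mu-\deg e_{\mathrm{top}}.
\]
This equals one for $\mu=m$, because $Z$ is crepant. It is therefore zero for $\mu=m-1$, which contradicts the canonicity of $T$.
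\end{proof}

Hence $Z$ is a smooth scroll. Let $l$ be a ruling. Intersecting (\ref{eqn:class}) with $l$ gives $(m-1)L\cdot l=-1$, so $m=2$. From $K_Z\sim-2H+(\delta-2)l$ we obtain
\begin{equation}\label{eqn:scroll}
\Delta\sim H-(2N-4)l,\qquad\Delta\cdot l=1,\qquad\Delta^2=4-N.
\end{equation}
Thus $\Delta$ consists of a section and possibly some rulings.

As $\cL_1$ is invertible, $B$ has at each point of $Z$ an equation
\begin{equation}\label{eqn:local}
u^2=h=\tau f^3+a\tau^2+b\tau^3+\cdots.
\end{equation}
Here $f,a,b,\dots$ are functions of lifts $s_1,s_2$ of coordinates on $Z$, and $f$ is a reduced equation of $\Delta$. The transversal type along $\Delta$ is $E_7$, so $a\in(f^2)$ and $b$ does not vanish identically on any component of $\Delta$.

\begin{lemma}\label{lem:twelve}
The function $b$ has no zero on $\Delta$. The curve $\Delta$ is a section, and $N=12$.
\end{lemma}

\begin{proof}
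Suppose that $b$ vanishes at $P\in\Delta$. Then $h$ has order at least four at $P$. Write $h_k$ for its homogeneous part of degree $k$. Consider the weighted blow-up of $B$ with weights $(1,1,1,2)$ on $(s_1,s_2,\tau,u)$. If $h_4\ne0$, its exceptional divisor $(u^2=h_4)$ is reduced. Each component is crepant and has $\ord\tau=1$, contrary to (\ref{eqn:none}).

So $h_4=0$. Then $P$ is a node of $\Delta$, and $h_5=\tau^3q$ for a quadratic form $q$. If $q\in\bC\tau^2$, then $h$ has weight at least eight for the weights $(1,1,2)$. Giving $u$ the weight four, we see that $B$ is not canonical.

Hence $q$ has an irreducible factor other than $\tau$, of multiplicity $k\le2$. This factor defines a curve in the exceptional divisor of the weighted blow-up, which is normal and crepant. At a general point of that curve, the blow-up has an equation $u'^2=t(s^k+tg)$, and $\tau$ is $t$ times a unit. The transversal singularity is of type $A$ or $D$, and $(t=0)$ is twice a smooth curve on it. By the table in Section 3, there is a crepant divisor with $\ord t=1$. This again contradicts (\ref{eqn:none}).

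Let $\Delta_1$ be a component of $\Delta$. Consider the valuation of the central curve of the $E_7$ singularity at its generic point. It gives $(f,\tau,u)$ the weights $(4,6,9)$, and the initial forms satisfy the single relation $u^2=\tau f^3+b\tau^3$. A change of the local choices multiplies these initial forms by functions on $\Delta_1$, so it leaves the initial form of $b\tau^2/f^3$ unchanged. Therefore the functions $b|_{\Delta_1}$ define a section of $\cO_{\Delta_1}(2H+3\Delta)$.

This section has no zero, so the bundle has degree zero. By (\ref{eqn:scroll}) its degree on a ruling would be five. Hence $\Delta$ is a section, and $0=2N+3(4-N)=12-N$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:dim3}}]
We now have $\delta=32$, $e=64$ and $\Delta^2=-8$. Over a small Stein neighbourhood of $x$, the space $B$ retracts onto $Z$ and $H^i(\cO_B)=0$ for $i>0$. Hence $\cO_Z(l)$ extends to a line bundle on $B$, which is nef over $T$. By the base point free theorem it defines a contraction $g\colon B\to Y$ over $T$.

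Since $R^1g_*\cO_B(-jZ)=0$ for $j\ge0$, the image of $Z$ is $\bP^1$. For the same reason the graded sheaf of $\cO_Y$ for $\ord_Z$ is $\bigoplus_jg_*\cL_j$. Locally this is $\cO_{\bP^1}[\xi,\eta,\zeta]/(\xi^2-\eta^3)$, where $\xi,\eta,\zeta$ have degrees $3,2,2$ and $\eta$ defines $\Delta$. After completing the square, $Y$ has a local equation
\[
\xi^2=\eta^3+\psi(s,\eta,\zeta),\qquad\psi\in(\eta,\zeta)^4,
\]
and $B$ is the blow-up of $(\xi,\eta,\zeta)$.

We compare this with (\ref{eqn:local}) through $\tau=\zeta$, $f=\eta/\zeta$ and $u=\xi/\zeta$. The terms $\zeta^4$ and $\eta\zeta^3$ do not occur in $\psi$, because $a\in(f^2)$. The coefficient of $\zeta^5$ is a unit by Lemma \ref{lem:twelve}. So $Y$ is transversally an $E_8$ singularity at every point of $\bP^1$.

Let $v$ be the valuation of its central curve, which gives $(\xi,\eta,\zeta)$ the weights $(15,10,6)$. The initial forms of $\xi,\eta,\zeta$ generate line bundles on $\bP^1$. The last has degree $H\cdot\Delta=12$. The relation has nowhere vanishing coefficients, so the other two have degrees $30$ and $20$. Thus $\gr_v\cO_Y$ is the algebra (\ref{eqn:E8}). Its graded pieces have no $H^1$. By the theorem on formal functions, $\gr_vR$ is the coordinate ring of $Q/G$.

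The extended Rees algebra of $v$ now gives a deformation of $Q/G$ over a disc, with a section along which the other fibres have the singularity $T$. By Lemma \ref{lem:def} this deformation is $(\det=\varphi)/G$. A fibre with $\varphi\ne0$ is smooth. Hence $\varphi$ vanishes identically, and $T\simeq Q/G$.
\end{proof}

\section{Dimension four and higher}
\begin{theorem}\label{thm:main}
Let $x\in X$ be a Gorenstein canonical singularity of dimension $d\ge4$. Suppose that $X_3$ is canonical and that the tangent cone of $X$ is irreducible. Then
\[
\mld_xX=\begin{cases}
d&\text{if $X$ is smooth,}\\
d-1&\text{if $X$ is cDV,}\\
d-2&\text{otherwise.}
\end{cases}
\]
If the multiplicity is at least five, then $\mld_xX$ is computed by a divisor of order one.
\end{theorem}

\begin{proof}
The first two values are known, so assume that $X$ is neither smooth nor cDV. The pair $(X_3,\fm_x^\varepsilon)$ is log canonical for small $\varepsilon>0$. By repeated inversion of adjunction \cite{K07}, so is $(X,\fm_x^{d-3+\varepsilon})$. Log discrepancies of $X$ are integers, and hence $\mld_xX\ge d-2$.

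If the multiplicity is at most four, then $X$ is a complete intersection by Theorem \ref{thm:LR}. In this case $\mld_xX\le d-2$ by \cite{IR}.

Suppose that the multiplicity is at least five. The tangent cone of $X_3$ is irreducible by Bertini's theorem. If $X_3$ has a crepant divisor of order one, we conclude by Lemma \ref{lem:ascent}. Otherwise $X_3\simeq Q/G$ by Theorem \ref{thm:dim3}. The equations $w_1,\dots,w_{d-3}$ of $X_3$ make $X$ a deformation of $Q/G$. By Lemma \ref{lem:def},
\[
X\simeq\tilde X/G,\qquad\tilde X=(\det=\varphi(w))\subset\bC^4\times\bC^{d-3}.
\]

Blow up $\tilde X$ with weight one on the matrix entries and weight two on the $w_i$. The exceptional divisor $\tilde E$ is defined by $\det=\varphi_1(w)$, where $\varphi_1$ is the linear part of $\varphi$. It is reduced and irreducible, and
\[
a_{\tilde E}(\tilde X)=4+2(d-3)-2=2(d-2).
\]
The subgroup of $G$ acting trivially on $\tilde E$ is $\{\pm1\}$. So $\tilde E$ has ramification index two over a divisor $E$ over $X$. Since $\tilde X\to X$ is \'etale in codimension one, we obtain $a_E(X)=d-2$. Moreover $\ord_Ew_1=1$, so $E$ has order one.
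\end{proof}

\section{Concluding remarks}
If $X_3$ is canonical and the tangent cone is reduced along some component, the formula of Theorem \ref{thm:main} already follows from Theorem \ref{thm:LR}, Lemma \ref{lem:ascent} and \cite{IR}. Among Gorenstein singularities with canonical three-fold section, our argument therefore leaves Problem \ref{prb:cDV} open only for tangent cones which are reducible and non-reduced along every component. There the Riemann--Roch formula involves several variables, and we have not classified its solutions.

The singularity $Q/G$ shows a limit of the method of general sections. In the last case of the proof of Theorem \ref{thm:main}, the minimal log discrepancy is computed by a divisor of order one, although $X_3$ has no divisor of order one at all.

When $X_3$ is not canonical, divisors of order one may be absent from $X$ itself. The four-fold $x_1^3+x_2^4+x_3^5+x_4^7+x_5^{11}=0$ is canonical. It has no such divisor, because any two of the exponents have least common multiple greater than eleven. A solution of Problem \ref{prb:cDV} in general will have to produce divisors of small discrepancy in some other way.

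\end{document}
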